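\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{On Lucas congruences and slow growth\\ (Around McIntosh's Conjecture)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integer sequence $(a_n)_{n\ge0}$ with $a_0=1$ has the Lucas property when $a_{jp+r}\equiv a_ja_r \bmod p$ for every prime $p$, every $j\ge0$ and every digit $0\le r<p$. McIntosh conjectured that only four non-negative sequences with this property have growth rate less than $e$. This is the counterpart of Ruzsa's Conjecture on pseudo-polynomials. We determine all sequences with the Lucas property, whatever their signs, whose growth rate is at most $2.009$. There are seven, and the non-negative ones are McIntosh's four. Up to the critical rate $e$, we prove that the Lucas property forces the generating series to be a $G$-function, and we bound the orders of its differential equation and of its recurrence in terms of the growth rate alone. At rate exactly $e$, the circle of convergence is always a natural boundary. The last two results hold for a class of sequences which also contains the primary pseudo-polynomials. We end by constructing factorial ratios with the Lucas property whose growth rates tend to $e$. McIntosh's Conjecture is left open for rates between $2.009$ and $e$.
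\end{abstract}

\section{Introduction}

Let $p$ be a prime number, let $j,k\ge0$ be integers and let $r,s\in\{0,\dots,p-1\}$. Lucas' theorem states that
\begin{equation}\label{eq:lucasbinom}
\binom{jp+r}{kp+s}\equiv\binom jk\binom rs \mod p .
\end{equation}
Following McIntosh \cite{mcintosh}, we call $(a_n)_{n\ge0}\in\Z^{\N}$ an \emph{LP sequence} (for ``Lucas property'') when $a_0=1$ and, for every prime $p$,
\begin{equation}\label{eq:LP}
a_{jp+r}\equiv a_ja_r \mod p\qquad (j\ge0,\ 0\le r<p).
\end{equation}
The Ap\'ery numbers form such a sequence \cite{gessel}. So do the constant terms of the powers of a Laurent polynomial over $\Z$ whose Newton polytope has the origin as its only interior lattice point \cite{samol}. These congruences also underlie a method for proving the algebraic independence of $G$-functions \cite{abd}.

Given a sequence $a=(a_n)_{n\ge0}$, we write
$$
f_a(x):=\sum_{n=0}^\infty a_nx^n,\qquad \delta(a):=\limsup_{n\to+\infty}|a_n|^{1/n},
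$$
and we call $\delta(a)$ its \emph{growth rate}.

For $\alpha,\beta\in\Z$, let $T(\alpha,\beta)$ be the sequence of constant terms of $(\alpha+z+\beta/z)^n$, $n\ge0$. It is an LP sequence, with generating series
\begin{equation}\label{eq:trinomial}
\frac1{\sqrt{(1-\alpha x)^2-4\beta x^2}}
\end{equation}
and growth rate $\max|\alpha\pm2\sqrt\beta|$. Allouche, Gouyou-Beauchamps and Skordev \cite{ags} showed that no other LP sequence has an algebraic generating series. Exactly nine of the sequences $T(\alpha,\beta)$ have growth rate less than $e$:
\begin{equation}\label{eq:nine}
T(\alpha,0)\quad(|\alpha|\le2),\qquad T(0,\pm1),\qquad T(\pm1,-1).
\end{equation}
The last two have growth rate $\sqrt5$, and the other seven have growth rate at most $2$.

The number $e$ enters as follows. Once $a_0,\dots,a_{n-1}$ are known, \eqref{eq:LP} prescribes $a_n$ modulo $P_n:=\prod_{p\le n}p$ and imposes nothing else on it. Moreover $P_n^{1/n}\to e$. Given $\delta\ge e$, we therefore have two choices for each $a_n$, $n\ge1$, in $[\delta^n,\delta^n+2P_n)$, and we get uncountably many positive LP sequences of growth rate $\delta$. Below $e$, McIntosh predicted a completely different picture.~(\footnote{The conjecture is quoted from memory from \cite{mcintosh}. None of our theorems depends on its exact wording there.})

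\begin{conj}[McIntosh]\label{conj:mcintosh}
A non-negative LP sequence with $\delta(a)<e$ is one of
$$
(1,0,0,0,\dots),\quad(1,1,1,1,\dots),\quad(1,2,4,8,\dots),\quad(1,0,2,0,6,0,20,\dots).
$$
\end{conj}

This should be compared with the situation for \emph{primary pseudo-polynomials}, the integer sequences such that $a_{n+p}\equiv a_n \bmod p$ for all $n\ge0$ and all primes $p$. The strong form of Ruzsa's Conjecture \cite{ruzsa} says that they are polynomials when $\delta(a)<e$. Under this assumption Perelli and Zannier \cite{pz} showed that $f_a$ is $D$-finite, \textit{i.e.} that it solves a non-zero linear differential equation over $\Q(x)$. Delaygue and Rivoal \cite{dr} gave explicit bounds in that theorem. Zannier \cite{zannier} reached the conjectured conclusion for $\delta(a)<e^{0.75}$, and Delaygue \cite{delaygue} did so when $f_a$ has at most two singular directions.

We are not aware of any such result for Conjecture \ref{conj:mcintosh}. There are two new difficulties. LP sequences are stable neither under sums nor under shifts, and both operations are used in the Perelli--Zannier method. Furthermore, there exist LP sequences whose generating series is a transcendental $G$-function, and we shall see that their growth rates come arbitrarily close to $e$.

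Most of our arguments apply to the following class.

\begin{defi}
A sequence $(a_n)_{n\ge0}\in\Z^{\N}$ is a \emph{twisted pseudo-polynomial} when, for every prime $p$, there are integers $\lambda_0=1,\lambda_1,\lambda_2,\dots$, which may depend on $p$, such that
\begin{equation}\label{eq:twisted}
a_{jp+r}\equiv\lambda_ja_r\mod p\qquad(j\ge0,\ 0\le r<p).
\end{equation}
\end{defi}

The choice $\lambda_j=1$ gives the primary pseudo-polynomials, and the choice $\lambda_j=a_j$ gives the LP sequences. Our three main results follow, each with some comments.

\medskip

\noindent{\bf{\em $\bullet$ The LP sequences of slow growth.}}

\begin{theo}\label{theo:1}
Let $a$ be an LP sequence.
\begin{itemize}
\item[$(i)$] Assume that $\delta(a)\le2.009$. Then either $a_n=\alpha^n$ for all $n\ge0$, with $\alpha\in\{0,\pm1,\pm2\}$, or there is $\beta=\pm1$ such that
$$
a_{2n}=\beta^n\binom{2n}n\quad\text{and}\quad a_{2n+1}=0\qquad(n\ge0).
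$$
\item[$(ii)$] Assume that $\delta(a)<e$, and that $f_a$ extends holomorphically to the complement in $\C$ of at most two half-lines $\{t\omega:t\ge1/e\}$ with $|\omega|=1$. Then $a$ is one of the nine sequences \eqref{eq:nine}.
\end{itemize}
\end{theo}

The four sequences of Conjecture \ref{conj:mcintosh} have growth rate at most $2$. Assertion $(i)$ thus proves the conjecture on a range which contains all of them, with no assumption on signs. It also characterizes the central binomial coefficients: up to replacing $x^2$ by $-x^2$, the series $(1-4x^2)^{-1/2}$ is the only irrational one whose coefficients satisfy \eqref{eq:LP} and are $O(2^n)$.

We do not prove the whole conjecture. A counter-example with $2.009<\delta(a)<e$ is not excluded, but the next two theorems constrain it strongly.

\medskip

\noindent{\bf{\em $\bullet$ Differential equations up to the critical rate.}}
Let $\Omega$ be a simply connected domain of the Riemann sphere which contains $0$. We say that $\Omega$ has \emph{conformal radius at least} $R$ when there is an injective holomorphic map $\varphi$ from the unit disc into $\Omega$ with $\varphi(0)=0$ and $|\varphi'(0)|\ge R$.

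\begin{theo}\label{theo:2}
Let $a$ be a non-zero twisted pseudo-polynomial with $\delta(a)<\infty$. Assume that $f_a$ extends meromorphically to a simply connected domain of conformal radius at least $R$, where $1/e<R\le1$. Then $f_a$ solves a non-zero homogeneous linear differential equation over $\Q(x)$ of order at most
$$
\frac1{1+\log R}.
$$
\end{theo}

A convergent $D$-finite series with integer coefficients is a $G$-function. Applying the theorem to a disc, we find that \emph{every LP sequence with $\delta(a)<e$ is generated by a $G$-function}. The constant $e$ is optimal, because there are only countably many $G$-functions.

The theorem also describes what happens at the critical rate. If $\delta(a)=e$, then the circle $|x|=1/e$ is a natural boundary for $f_a$. Indeed, a continuation across one of its points would make $f_a$ $D$-finite, and its radius of convergence $1/e$ would then be algebraic.

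The growth rate may be much larger than $e$ when $f_a$ can be continued. For instance, suppose that $a_n=\int t^n\,d\mu(t)$ for a complex measure $\mu$ on a segment of length $L$. Then $f_a$ extends to a domain of conformal radius $4/L$, so it is $D$-finite as soon as $L<4e$.

\medskip

\noindent{\bf{\em $\bullet$ Short recurrences.}}
Theorem \ref{theo:2} says nothing about the number of singularities of $f_a$. That number is controlled by the order of a recurrence for $a$, which we bound by a different argument.

\begin{theo}\label{theo:3}
Let $1\le\delta<e$ and $\kappa:=1-\log\delta$. Let $m\ge1$ be an integer such that
\begin{equation}\label{eq:condm}
\kappa>\frac{\log m-\log(1-e^{-2m\kappa})}m+\frac{1+\pi^2/6}{m^2}.
\end{equation}
Then, for every twisted pseudo-polynomial $a$ with $\delta(a)\le\delta$, there are $Q_0,\dots,Q_{m-1}\in\Z[X]$, not all zero, such that
\begin{equation}\label{eq:rec}
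\sum_{i=0}^{m-1}Q_i(n)a_{n+i}=0\qquad(n\ge0).
\end{equation}
\end{theo}

Condition \eqref{eq:condm} holds for some $m=O(\kappa^{-1}\log(2/\kappa))$. For primary pseudo-polynomials with $|a_n|\le c\delta^n$, the bound on the order in \cite[Theorem 3]{dr} depends on $c$ as well as on $\delta$. It is essential for Theorem \ref{theo:1} that ours does not.

\medskip

Several of our tools come from earlier work. The proof of Theorem \ref{theo:2} is a determinant version of the Perelli--Zannier argument. It uses the filtration by order of vanishing, as in Bost's slope method \cite{bost}, and its statement is close in spirit to the holonomy bounds of Calegari, Dimitrov and Tang \cite{cdt}. Dubinin's theorem on hedgehogs was brought into this circle of ideas by Dimitrov \cite{dimitrov}. Delaygue \cite{delaygue} applied it to pseudo-polynomials, and Theorem \ref{theo:1}$(ii)$ is the analogue of his result. Theorem \ref{theo:3} is what allows us to drop the hypothesis on the singularities in Theorem \ref{theo:1}$(i)$.

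In \S\ref{sec:1} we deduce Theorem \ref{theo:1} from Theorems \ref{theo:2} and \ref{theo:3}, whose proofs occupy \S\ref{sec:2} and \S\ref{sec:3}. In \S\ref{sec:4} we construct factorial ratios with the Lucas property and growth rate arbitrarily close to $e$ (Theorem \ref{theo:4}).

Throughout, $p$ denotes a prime number, $\theta:=x\frac d{dx}$ and $\vartheta(y):=\sum_{p\le y}\log p$. The Prime Number Theorem gives $\vartheta(y)\sim y$.

\section{Proof of Theorem \ref{theo:1}}\label{sec:1}

We first determine the LP sequences whose differential equation has order one. The answer can also be deduced from \cite{ags}, but a direct proof is short.

\begin{lem}\label{lem:order1}
Let $a$ be an LP sequence such that $f_a'/f_a\in\Q(x)$. Then $a=T(\alpha,\beta)$ for some $\alpha,\beta\in\Z$.
\end{lem}

\begin{proof}
Put $f:=f_a$ and $A_p:=\sum_{r<p}a_rx^r$. By \eqref{eq:LP}, we have $f\equiv A_p(x)f(x^p)\equiv A_pf^p\bmod p$. Since $f(0)=1$, this gives
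\begin{equation}\label{eq:hasse}
A_pf^{p-1}\equiv1\qquad\text{and}\qquad\frac{f'}f\equiv\frac{A_p'}{A_p}\mod p.
\end{equation}
The logarithmic derivative of a polynomial over $\mathbb F_p$ vanishes at infinity, and it has only simple poles, with residues in $\mathbb F_p$. For large $p$, reduction preserves the degrees and the coprimality of the numerator and denominator of $f'/f$. Hence
$$
\frac{f'}f=\sum_i\frac{\gamma_i}{x-\xi_i},
$$
where the $\xi_i$ are distinct non-zero algebraic numbers, and each $\gamma_i\ne0$ is congruent to a rational integer modulo almost every prime ideal of the field generated by the $\xi_i$. The sum is empty if $f=1$. By Kronecker's theorem (a consequence of Chebotarev's), the $\gamma_i$ are rational.

Write $\gamma_i=-u_i/v$ with integers $u_i$ and $v\ge1$. Then $f^v=\prod_i(1-x/\xi_i)^{-u_i}$, and \eqref{eq:hasse} yields
$$
A_p^v\equiv\prod_i(1-x/\xi_i)^{u_i(p-1)}
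$$
modulo any prime ideal above a large prime $p$. The $\xi_i$ remain distinct and non-zero modulo this ideal, and $A_p$ is a polynomial of degree at most $p-1$. Therefore
$$
u_i>0,\qquad\sum_iu_i\le v,\qquad v\mid u_i(p-1).
$$
Taking $p\equiv-1\bmod v$, we get $v\mid2u_i$. Thus $f^{-2}$ is a polynomial of degree at most $2$, namely $1-2a_1x+(3a_1^2-2a_2)x^2$.

Finally, \eqref{eq:LP} for $p=2$ gives $a_2\equiv a_1\bmod2$. We can then write $a_1=\alpha$ and $a_2=\alpha^2+2\beta$ with $\alpha,\beta\in\Z$, and $f$ is the series \eqref{eq:trinomial}.
\end{proof}

We shall use the following result of \cite{dubinin}, in the form in which it appears in \cite{dimitrov,delaygue}.

\begin{theo*}[Dubinin]
A union of $d$ segments $[0,w_1],\dots,[0,w_d]$ in $\C$ has logarithmic capacity at most $4^{-1/d}\max_i|w_i|$.
\end{theo*}

\begin{lem}\label{lem:slits}
Let $d\ge1$ and $0<\delta<4^{1/d}\sqrt e$. Let $a$ be an LP sequence such that $f_a$ extends holomorphically to the complement $\Omega$ in $\C$ of at most $d$ half-lines $\{t\omega:t\ge1/\delta\}$ with $|\omega|=1$. Then $a=T(\alpha,\beta)$ for some $\alpha,\beta\in\Z$.
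\end{lem}

\begin{proof}
Removing more half-lines if necessary, we may assume that there are exactly $d$ of them. The domain $\Omega$ is simply connected. Its conformal radius is the inverse of the capacity of the image of its complement in the sphere under $x\mapsto1/x$; see \cite[Theorem 5.2.3]{ransford}. This image consists of $d$ segments of length $\delta$ issuing from $0$. By Dubinin's theorem, the conformal radius is at least $4^{1/d}/\delta>e^{-1/2}$.

Theorem \ref{theo:2} therefore applies with some $R>e^{-1/2}$, and gives an equation of order less than $2$. Hence $f_a'/f_a\in\Q(x)$, and Lemma \ref{lem:order1} concludes the proof.
\end{proof}

$(i)$ Take $\delta=2.009$ and $m=8$ in Theorem \ref{theo:3}. We have $\kappa>0.30236$, whereas
$$
\frac{\log8}8<0.25994,\qquad-\frac{\log(1-e^{-16\kappa})}8<0.00100,\qquad\frac{1+\pi^2/6}{64}<0.04133.
$$
These three bounds add up to $0.30227$, so \eqref{eq:condm} holds. We multiply the resulting recurrence \eqref{eq:rec} by $x^{n+7}$ and sum over $n\ge0$. This gives
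\begin{equation}\label{eq:inhom}
\sum_{i=0}^7x^{7-i}Q_i(\theta-i)f_a\in\Z[x].
\end{equation}
Let $s:=\max_i\deg Q_i$. If $s=0$, then $f_a$ is rational and Lemma \ref{lem:order1} applies directly.

If $s\ge1$, the coefficient of $\theta^s$ in \eqref{eq:inhom} is a non-zero polynomial of degree at most $7$. The finite singularities of this inhomogeneous equation therefore lie on seven rays issuing from $0$. The series $f_a$ converges for $|x|<1/\delta$, and \eqref{eq:inhom} continues it to each open sector between two consecutive rays. So $f_a$ is holomorphic outside seven half-lines $\{t\omega:t\ge1/\delta\}$. Since
$$
4^{1/7}\sqrt e=2.0098\ldots>2.009,
$$
Lemma \ref{lem:slits} applies.

In both cases $a=T(\alpha,\beta)$, with $\max|\alpha\pm2\sqrt\beta|\le2.009$. For $\beta=0$ this means $|\alpha|\le2$. For $\beta>0$ it reads $|\alpha|+2\sqrt\beta\le2.009$, and for $\beta<0$ it reads $\alpha^2+4|\beta|\le2.009^2$. In these last two cases, $\alpha=0$ and $|\beta|=1$.

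\medskip

$(ii)$ Since $e<2\sqrt e$, Lemma \ref{lem:slits} applies with $d=2$ and $\delta=e$. Hence $a=T(\alpha,\beta)$, and the condition $\delta(a)<e$ leaves only the list \eqref{eq:nine}.

\section{Proof of Theorem \ref{theo:2}}\label{sec:2}

We identify integer sequences with their generating series. The \emph{order} of a non-zero sequence is the index of its first non-zero term, and that term is its \emph{leading coefficient}. The following lemma is also used in \S\ref{sec:3}.

\begin{lem}\label{lem:echelon}
Let $\Gamma$ be a free $\Z$-module of rank $N$ made of integer sequences. Then $\Gamma$ has a basis $G_0,\dots,G_{N-1}$ whose orders satisfy $n_0<\dots<n_{N-1}$, and the $n_l$ are exactly the orders of the non-zero elements of $\Gamma$. If $c_l$ is the leading coefficient of $G_l$, then every basis $(H_k)$ of $\Gamma$ satisfies
$$
\det\big(H_k(n_l)\big)_{k,l}=\pm c_0\cdots c_{N-1}\ne0.
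$$
\end{lem}

\begin{proof}
Let $n_0$ be the least order of a non-zero element. Choose $G_0$ such that $G_0(n_0)$ generates the image of the map $G\mapsto G(n_0)$, and continue with the kernel of this map, which has rank $N-1$. The matrix $(G_k(n_l))$ is triangular, and a change of basis has determinant $\pm1$.
\end{proof}

Put $f:=f_a$. Suppose that $f,\theta f,\dots,\theta^{m-1}f$ are linearly independent over $\Q(x)$, for some $m\ge2$. It suffices to prove that
\begin{equation}\label{eq:goal2}
1-\frac1m\le\ell\qquad\text{for every $\ell$ with }-\log R<\ell<1,
\end{equation}
because this implies $m\le1/(1+\log R)$. We fix such an $\ell$, which is positive, and a number $0<\varepsilon<1-\ell$.

Let $D$ be a large integer and $N:=mD$. We apply Lemma \ref{lem:echelon} to the module $\Gamma$ with basis
$$
x^i\theta^kf\qquad(0\le i<D,\ 0\le k<m).
$$
In this section, implied constants do not depend on $D$.

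\subsection{Divisibility of the leading coefficients}

Congruence \eqref{eq:twisted} means that $f\equiv A(x)g(x^p)\bmod p$, where $A:=\sum_{r<p}a_rx^r$ and $g:=\sum_j\lambda_jx^j$. Since $\theta$ kills $g(x^p)$ modulo $p$, every $G\in\Gamma$ satisfies
$$
G\equiv B(x)g(x^p)\mod p
$$
for some polynomial $B$ of degree less than $D+p$.

Assume that the order of $G$ is at least $D+p$. As $g(0)=1$, the reduction of $B$ is then divisible by $x^{D+p}$, so it is zero, and $G\equiv0\bmod p$. Consequently, $c_l$ is divisible by all primes $p\le n_l-D$, and
\begin{equation}\label{eq:cl}
\log|c_l|\ge(1-\varepsilon)\max(n_l-D,0)-O(1).
\end{equation}

Set $u(y):=(1-\varepsilon)\max(y-D,0)-\ell y$. This function increases for $y\ge D$, and $n_l\ge l$. Hence $u(n_l)\ge u(l)$ for $l\ge D$.

For $l<D$, let $\nu$ be the order of $f$. The module $\Gamma$ contains $f,xf,\dots,x^lf$, whose orders are $\nu,\dots,\nu+l$. So $n_l\le\nu+l$, and $u(n_l)\ge-\ell(\nu+l)=u(l)-\ell\nu$. Summing over $l$, we deduce from \eqref{eq:cl} that
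\begin{equation}\label{eq:lower2}
\sum_{l=0}^{N-1}\big(\log|c_l|-\ell n_l\big)\ge\frac{D^2}2\Big((1-\varepsilon)(m-1)^2-\ell m^2\Big)-O(D).
\end{equation}

\subsection{The analytic estimate}

Since $e^{-\ell}<R$, a rescaling of the map in the hypothesis gives a map $\varphi$ with the following properties. It is meromorphic and injective near the closed unit disc, $\varphi(0)=0$, $|\varphi'(0)|=e^{-\ell}$, and $f\circ\varphi$ is meromorphic near that disc.

The functions $(\theta^kf)\circ\varphi$, $0\le k<m$, are meromorphic there too, and they are holomorphic at $0$. We choose a polynomial $h$ with $h(0)=1$ which cancels all their poles in the closed disc.

The image under $x\mapsto1/x$ of the complement of $\varphi(\{|z|<1\})$ is a compact set $K\subset\C$ of capacity $e^\ell$. The capacity of a compact set equals its Chebyshev constant \cite[\S5.5]{ransford}. Hence there are monic polynomials $F_i\in\C[X]$, with $\deg F_i=i$, such that
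$$
\max_K|F_i|=O\big(e^{(\ell+\varepsilon)i}\big)\qquad(i\ge0).
$$
The series
$$
H_{i,k}:=x^{D-1}F_i(1/x)\,\theta^kf\qquad(0\le i<D,\ 0\le k<m)
$$
form a basis of $\Gamma\otimes\C$, whose determinant with respect to a basis of $\Gamma$ is $\pm1$.

For $G\in\Gamma\otimes\C$, define
$$
\Phi(G)(z):=h(z)\Big(\frac z{\varphi(z)}\Big)^{D-1}G(\varphi(z)).
$$
The series $\Phi(G_l)$ has order $n_l$ and leading coefficient $c_l\varphi'(0)^{n_l-D+1}$. Let $\Delta$ be the determinant formed with the coefficients of $z^{n_0},\dots,z^{n_{N-1}}$ in the $N$ series $\Phi(H_{i,k})$. Passing to the basis $(G_l)$ makes it triangular, so that
\begin{equation}\label{eq:Delta2}
\log|\Delta|=\sum_{l=0}^{N-1}\big(\log|c_l|-\ell n_l\big)+\ell N(D-1).
\end{equation}

On the other hand,
$$
\Phi(H_{i,k})(z)=z^{D-1}F_i\big(1/\varphi(z)\big)\cdot h(z)\,(\theta^kf)(\varphi(z)).
$$
The only pole of $1/\varphi$ is a simple pole at $0$, and $i\le D-1$. This function is therefore holomorphic on the closed unit disc. When $|z|=1$ we have $1/\varphi(z)\in K$, so Cauchy's inequality shows that all its Taylor coefficients are $O(e^{(\ell+\varepsilon)i})$. Expanding the determinant, we obtain
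\begin{equation}\label{eq:upper2}
\log|\Delta|\le(\ell+\varepsilon)\frac{mD^2}2+O(D\log D).
\end{equation}

\subsection{Conclusion of the proof}

We combine \eqref{eq:lower2}, \eqref{eq:Delta2} and \eqref{eq:upper2}, divide by $D^2/2$ and let $D\to+\infty$. This gives
$$
(1-\varepsilon)(m-1)^2-\ell m^2+2\ell m\le(\ell+\varepsilon)m.
$$
Letting $\varepsilon\to0$, we get $(m-1)^2\le\ell m(m-1)$, which is \eqref{eq:goal2}.

\section{Proof of Theorem \ref{theo:3}}\label{sec:3}

In \S\ref{sec:2} we used a few derivatives and many shifts. We now exchange their roles.

Assume that there is no recurrence of the form \eqref{eq:rec}. For every $D\ge1$, the $N:=mD$ integer sequences
\begin{equation}\label{eq:columns}
n\longmapsto\binom nka_{n+i}\qquad(0\le k<D,\ 0\le i<m)
\end{equation}
are then linearly independent. We apply Lemma \ref{lem:echelon} to the module $\Gamma$ which they generate. Put
$$
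\mathcal R:=\{n_0,\dots,n_{N-1}\},\qquad S:=\sum_{n\in\mathcal R}n.
$$
Let $\Delta=\pm c_0\cdots c_{N-1}$ be the determinant whose columns are the sequences \eqref{eq:columns} restricted to $\mathcal R$.

We have no information on the position of $\mathcal R$, so all estimates have to be uniform in it. We fix $0<\varepsilon<\kappa/2$. The error terms refer to $D\to+\infty$, and they depend only on $a$, $\delta$, $m$ and $\varepsilon$.

\subsection{Lower bound for $\Delta$}

Say that $n$ is \emph{regular at} $p$ when $p$ does not divide $(n+1)\cdots(n+m-1)$. If $n=jp+r$ with $0\le r<p$, this means that $r+m-1<p$. For such an $n$, and for $k=k_1p+k_0$ with $0\le k_0<p$, Congruences \eqref{eq:lucasbinom} and \eqref{eq:twisted} give
\begin{equation}\label{eq:factor}
\binom nka_{n+i}\equiv\lambda_j\binom j{k_1}\binom r{k_0}a_{r+i}\mod p\qquad(0\le i<m).
\end{equation}
Let $N_p$ be the number of $n\in\mathcal R$ which are regular at $p$ and satisfy $n\ge p$.

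Suppose first that $p\ge D$. Then $k_1=0$ in \eqref{eq:factor}, so $G(n)\equiv\lambda_jG(r)\bmod p$ for all $G\in\Gamma$. If $n=n_l\ge p$, then $r<n_l$ and $G_l(r)=0$, so that $p$ divides $c_l$. Hence
$$
v_p(\Delta)\ge N_p.
$$

Suppose now that $p<D$. The index $k_1$ takes $\lceil D/p\rceil$ values. By \eqref{eq:factor}, the rows indexed by the regular $n$ in a given class $r$ lie, modulo $p$, in a space of dimension at most $\lceil D/p\rceil$. All the regular rows together span a space of dimension at most $p\lceil D/p\rceil$. The $p$-adic valuation of the determinant of an integer matrix is at least its corank modulo $p$. Therefore
$$
v_p(\Delta)\ge N_p-p\lceil D/p\rceil.
$$

The product of the primes at which $n$ is not regular is at most $(n+m)^m$. Thus
$$
\sum_pN_p\log p\ge\sum_{n\in\mathcal R}\big(\vartheta(n)-m\log(n+m)\big)\ge(1-\varepsilon)S-O(D).
$$
Next, put $\Theta(y):=\sum_{p<y}p\log p$, so that $\Theta(y)\sim y^2/2$ and $\Theta(y)=O(y^2)$ for all $y>0$. Since $\lceil D/p\rceil$ counts the integers $k\ge0$ with $kp<D$, we have
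$$
\sum_{p<D}p\lceil D/p\rceil\log p=\Theta(D)+\sum_{k\ge1}\Theta(D/k)=\Big(1+\frac{\pi^2}6\Big)\frac{D^2}2+o(D^2).
$$
Altogether,
\begin{equation}\label{eq:lower3}
\log|\Delta|\ge(1-\varepsilon)S-\Big(1+\frac{\pi^2}6\Big)\frac{D^2}2+o(D^2).
\end{equation}

\subsection{Upper bound for $\Delta$}

For a finite set $\mathcal A\subset\N$, let $V(\mathcal A)$ be the product of the differences $n'-n$ over all pairs $n<n'$ in $\mathcal A$. We also put $\Pi(N):=\prod_{k<N}k!$.

\begin{lem}\label{lem:vandermonde}
Let $\mathcal R\subset\N$ have $N=mD$ elements, with sum $S$.
\begin{itemize}
\item[$(i)$] If $\mathcal R$ is the disjoint union of sets $\mathcal R_0,\dots,\mathcal R_{m-1}$ with $D$ elements each, then
$$
\prod_{i<m}V(\mathcal R_i)\le2^{N/2}\,V(\mathcal R)^{1/m}.
$$
\item[$(ii)$] For $0<q<1$, we have $V(\mathcal R)^2q^S\le\Pi(N)^2q^{N(N-1)/2}(1-q)^{-N^2}$.
\end{itemize}
\end{lem}

\begin{proof}
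$(i)$ For $\mathcal A\subset\N$ finite, let $\mu_{\mathcal A}$ be the sum of the uniform probability measures on the circles of radius $1/2$ centred at the points of $\mathcal A$. Consider the quadratic form $E(\mu):=\iint\log|z-w|\,d\mu(z)\,d\mu(w)$. The open discs bounded by these circles are disjoint, so the mean value property gives
$$
E(\mu_{\mathcal A})=2\log V(\mathcal A)-|\mathcal A|\log2.
$$
It is classical that $E\le0$ on the difference of two compactly supported positive measures of finite energy and equal mass \cite[Lemma I.1.8]{saff}. Hence
$$
\sum_{i<m}E(\mu_{\mathcal R_i})-\frac1mE(\mu_{\mathcal R})=\sum_{i<m}E\Big(\mu_{\mathcal R_i}-\frac1m\mu_{\mathcal R}\Big)\le0,
$$
and $(i)$ follows.

$(ii)$ By the Cauchy--Binet formula, the sum of $V(\mathcal R)^2q^S$ over all subsets of $\N$ with $N$ elements equals $\det\big(\sum_{n\ge0}n^{i+j}q^n\big)_{0\le i,j<N}$. This determinant is the product of the squared norms of the first $N$ monic orthogonal polynomials for the weight $q^n$ on $\N$. These are Meixner polynomials with parameters $(1,q)$, and the one of degree $k$ has squared norm $k!^2q^k(1-q)^{-2k-1}$; see \cite[\S9.10]{koekoek}.
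\end{proof}

We expand $\Delta$ by Laplace's formula along the $m$ blocks of columns $i=0,\dots,m-1$. There are at most $m^N$ terms, one for each partition of $\mathcal R$ as in Lemma \ref{lem:vandermonde}$(i)$. The minor of the $i$-th block on the rows $\mathcal R_i$ is
$$
\pm\frac{V(\mathcal R_i)}{\Pi(D)}\prod_{n\in\mathcal R_i}a_{n+i}.
$$
Since $a_{n+i}=O(\delta^ne^{\varepsilon n})$ for $0\le i<m$, Lemma \ref{lem:vandermonde}$(i)$ gives
\begin{equation}\label{eq:upper3}
\log|\Delta|\le(\log\delta+\varepsilon)S+\frac1m\log V(\mathcal R)-m\log\Pi(D)+O(D).
\end{equation}

\subsection{Conclusion of the proof}

Put $\kappa':=\kappa-2\varepsilon>0$ and $q:=e^{-2m\kappa'}$. Comparing \eqref{eq:lower3} and \eqref{eq:upper3}, we find
$$
0\le\frac1{2m}\log\big(V(\mathcal R)^2q^S\big)-m\log\Pi(D)+\Big(1+\frac{\pi^2}6\Big)\frac{D^2}2+o(D^2).
$$
By Lemma \ref{lem:vandermonde}$(ii)$, the first term on the right is at most
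$$
\frac1m\log\Pi(N)-\kappa'\frac{N(N-1)}2-\frac{N^2}{2m}\log(1-q),
$$
which no longer depends on $\mathcal R$. Stirling's formula gives $\log\Pi(N)=\frac12N^2\log N-\frac34N^2+o(N^2)$, whence
$$
\frac1m\log\Pi(N)-m\log\Pi(D)=\frac{N^2}{2m}\log m+o(D^2).
$$
We divide by $N^2/2$ and let $D\to+\infty$. The result is
$$
\kappa'\le\frac{\log m-\log(1-e^{-2m\kappa'})}m+\frac{1+\pi^2/6}{m^2}.
$$
As $\varepsilon\to0$, this contradicts \eqref{eq:condm}. Theorem \ref{theo:3} is proved.

\section{Construction of LP sequences near the critical rate}\label{sec:4}

In view of Theorem \ref{theo:2}, Conjecture \ref{conj:mcintosh} is a statement about $G$-functions. One might hope that, among $G$-functions, it holds with a constant larger than $e$. We show that there is no such room.

Let $M\ge3$, and let $(c_d)_{d\mid M}$ be integers such that $\sum_dc_d/d=0$. The step function
$$
\Lambda(y):=\sum_{d\mid M}c_d\lfloor y/d\rfloor
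$$
has period $M$ and vanishes on $[0,1)$. We call it \emph{admissible} when $\Lambda(y)\ge1$ for $1\le y<M$. We attach to it the sequence
\begin{equation}\label{eq:ratio}
a_n:=\prod_{d\mid M}\big((n/d)!\big)^{c_d}\quad\text{if }M\mid n,\qquad a_n:=0\quad\text{otherwise}.
\end{equation}
For example, $\lfloor y\rfloor-\lfloor y/2\rfloor-\lfloor y/3\rfloor-\lfloor y/6\rfloor$ is admissible with $M=6$. It gives
$$
a_{6n}=\frac{(6n)!}{(3n)!\,(2n)!\,n!},\qquad\delta(a)=432^{1/6}=2.749\ldots
$$

\begin{theo}\label{theo:4}
If $\Lambda$ is admissible, then \eqref{eq:ratio} is a non-negative LP sequence, and $\delta(a)>e$. The infimum of $\delta(a)$ over all $M\ge3$ and all admissible $\Lambda$ is $e$.
\end{theo}

These sequences are generated by hypergeometric series in $x^M$. None of them is a $T(\alpha,\beta)$, because $a_1=a_2=0\ne a_M$. Criteria of Landau type for the Lucas property of factorial ratios go back to \cite{abd}. The idea of approaching the constant $e$ with a truncated M\"obius function comes from the work of Diamond and Erd\H os \cite{diamond} on Chebyshev's method.

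\begin{proof}[Proof of Theorem \ref{theo:4}]
We begin with the congruences. For $M\mid n$, Legendre's formula gives $v_p(a_n)=\sum_{k\ge1}\Lambda(n/p^k)$, and each term is non-negative. So $a_n$ is an integer. Write $n=jp+r$ with $0\le r<p$. There are three cases.
\begin{itemize}
\item If $M\nmid n$, then $M$ does not divide both $j$ and $r$. So $a_n=a_ja_r=0$.
\item If $M\mid n$ and $M\nmid j$, then $a_j=0$, while $v_p(a_n)\ge\Lambda(n/p)=\Lambda(j)\ge1$.
\item If $M\mid n$ and $M\mid j$, then $M\mid r$. By Wilson's theorem, for $0\le s<p$ the number $(kp+s)!$ equals $(-p)^kk!\,s!$ times a $p$-adic unit congruent to $1$ modulo $p$. We apply this to $n/d=(j/d)p+r/d$. The powers of $-p$ cancel because $\sum_dc_d/d=0$, and we get $a_n\equiv a_ja_r\bmod p$.
\end{itemize}
Hence $a$ is an LP sequence.

For any $\Lambda$ as above, admissible or not, we have
$$
I(\Lambda):=\int_1^\infty\Lambda(y)\frac{dy}{y^2}=-\sum_{d\mid M}\frac{c_d\log d}d,
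$$
and Stirling's formula shows that $\log\delta(a)=I(\Lambda)$.

For $y\notin\Z$, the sum $\Lambda(y)+\Lambda(M-y)$ is equal to the constant $-\sum_dc_d$. If $\Lambda$ is admissible, the choice $y=3/2$ shows that this constant is at least $2$. So $\Lambda\ge2$ on $(M-1,M)$, and by periodicity
$$
I(\Lambda)-1\ge\sum_{k\ge1}\left(\int_{kM-1}^{kM}\frac{dy}{y^2}-\int_{kM}^{kM+1}\frac{dy}{y^2}\right)>0.
$$
This proves that $\delta(a)>e$.

It remains to construct admissible functions with $I(\Lambda)$ close to $1$. Let $\mu$ now denote the M\"obius function. We use the following classical consequences of the Prime Number Theorem with error term:
\begin{equation}\label{eq:mobius}
\sum_{d\le A}\mu(d)=o(A),\qquad\sum_{d\le A}\frac{\mu(d)}d=o(1),\qquad\sum_{d\le A}\frac{\mu(d)}d\log\frac Ad=1+o(1).
\end{equation}
Fix $\varepsilon>0$ and a power of two $C\ge2$. Let $A$ be a large power of two, and set
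$$
W:=A^3,\qquad L:=\mathrm{lcm}(1,\dots,A),\qquad M:=WL,
$$
so that $\log M=O(A)$. Let $k_0=o(A)$ be the integer for which
$$
\sigma:=\sum_{d\le A}\frac{\mu(d)}d+\frac{k_0}A\in\Big[0,\frac1A\Big).
$$
Put $k_1:=\lfloor\sigma W\rfloor$ and $k_2:=\sigma M-k_1L$. The latter is an integer in $[0,L)$. We define
$$
\Lambda_0(y):=\sum_{d\le A}\mu(d)\lfloor y/d\rfloor+k_0\lfloor y/A\rfloor-k_1\lfloor y/W\rfloor-k_2\lfloor y/M\rfloor.
$$
Its coefficients satisfy $\sum_dc_d/d=0$, so we may replace $\log d$ by $\log(d/A)$ in the formula for $I$. Since $k_1/W<1/A$ and $k_2/M<1/W$, we obtain
$$
I(\Lambda_0)=\sum_{d\le A}\frac{\mu(d)}d\log\frac Ad+\frac{k_1}W\log\frac WA+\frac{k_2}M\log\frac MA=1+o(1).
$$

By M\"obius inversion, $\Lambda_0=1$ on $[1,A)$. For $0\le y<M$, the inequality $k_1\lfloor y/W\rfloor\le\sigma y$ gives $\Lambda_0(y)\ge-Z(y)$, where
$$
Z(y):=\sum_{d\le A}\mu(d)\{y/d\}+k_0\{y/A\}
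$$
and braces denote fractional parts. For large $A$, we have $|Z(y)|\le2A$ for all $y$.

We claim that $Z(y)=o(A)$ uniformly for $0\le y\le CA$. Given $\eta>0$, the terms with $d\le\eta A$ contribute at most $\eta A$. On the range $\eta A<d\le A$, the function $d\mapsto\{y/d\}$ has total variation at most $2C/\eta+1$, so these terms contribute $o(A)$ by partial summation and \eqref{eq:mobius}. This proves the claim. Thus, for large $A$,
\begin{equation}\label{eq:Lambda0}
\Lambda_0\ge-\varepsilon A\quad\text{on }[A,CA),\qquad\Lambda_0\ge-2A\quad\text{on }[CA,M).
\end{equation}

We correct these negative values with sums of digits. For $B\in\{A,CA\}$, put
$$
U_B(y):=\sum_{B\le2^i<W}\big(\lfloor y/2^i\rfloor-2\lfloor y/2^{i+1}\rfloor\big)+\lfloor y/W\rfloor-L\lfloor y/M\rfloor.
$$
The $i$-th term of the sum is the $i$-th binary digit of $\lfloor y\rfloor$. Hence $U_B=0$ on $[0,B)$ and $U_B\ge1$ on $[B,M)$. Moreover, for large $A$,
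$$
I(U_B)=\sum_{B\le2^i<W}\frac{\log2}{2^i}+\frac{\log L}W\le\frac2B.
$$
By \eqref{eq:Lambda0}, the function $\Lambda:=\Lambda_0+\lceil2\varepsilon A\rceil\,U_A+3A\,U_{CA}$ is admissible when $A$ is large, and
$$
I(\Lambda)\le1+4\varepsilon+\frac6C+o(1).
$$
Since $\varepsilon$ and $1/C$ can be taken arbitrarily small, the proof is complete.
\end{proof}

Theorem \ref{theo:4} explains why the remaining range $2.009<\delta(a)<e$ is delicate. An inequality which covered all of it would be asymptotically an equality for the sequences just constructed. Our determinants lose terms of size $1/m$ and $(\log m)/m$, and we do not know how to remove these losses.

\begin{thebibliography}{99}

\bibitem{abd} B. Adamczewski, J. P. Bell, \'E. Delaygue, {\em Algebraic independence of $G$-functions and congruences ``\`a la Lucas''}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 52} (2019), 515--559.

\bibitem{ags} J.-P. Allouche, D. Gouyou-Beauchamps, G. Skordev, {\em Transcendence of binomial and Lucas' formal power series}, J. Algebra {\bf 210} (1998), 577--592.

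\bibitem{bost} J.-B. Bost, {\em Algebraic leaves of algebraic foliations over number fields}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 93} (2001), 161--221.

\bibitem{cdt} F. Calegari, V. Dimitrov, Y. Tang, {\em The unbounded denominators conjecture}, arXiv:2109.09040.

\bibitem{delaygue} \'E. Delaygue, {\em On Ruzsa's conjecture on congruence preserving functions}, arXiv:2502.13068.

\bibitem{dr} \'E. Delaygue, T. Rivoal, {\em On primary pseudo-polynomials (Around Ruzsa's Conjecture)}, arXiv:2102.01534.

\bibitem{diamond} H. G. Diamond, P. Erd\H os, {\em On sharp elementary prime number estimates}, Enseign. Math. (2) {\bf 26} (1980), 313--321.

\bibitem{dimitrov} V. Dimitrov, {\em A proof of the Schinzel--Zassenhaus conjecture on polynomials}, arXiv:1912.12545.

\bibitem{dubinin} V. N. Dubinin, {\em On the change in harmonic measure under symmetrization}, Math. USSR-Sb. {\bf 52} (1985), 267--273.

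\bibitem{gessel} I. Gessel, {\em Some congruences for Ap\'ery numbers}, J. Number Theory {\bf 14} (1982), 362--368.

\bibitem{koekoek} R. Koekoek, P. A. Lesky, R. F. Swarttouw, {\em Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{mcintosh} R. J. McIntosh, {\em A generalization of a congruential property of Lucas}, Amer. Math. Monthly {\bf 99} (1992), 231--238.

\bibitem{pz} A. Perelli, U. Zannier, {\em On recurrent mod $p$ sequences}, J. Reine Angew. Math. {\bf 348} (1984), 135--146.

\bibitem{ransford} T. Ransford, {\em Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{ruzsa} I. Z. Ruzsa, {\em On congruence-preserving functions} (in Hungarian), Mat. Lapok {\bf 22} (1971), 125--134.

\bibitem{saff} E. B. Saff, V. Totik, {\em Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{samol} K. Samol, D. van Straten, {\em Dwork congruences and reflexive polytopes}, Ann. Math. Qu\'e. {\bf 39} (2015), 185--203.

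\bibitem{zannier} U. Zannier, {\em On periodic mod $p$ sequences and $G$-functions}, Manuscripta Math. {\bf 90} (1996), 391--402.

\end{thebibliography}

\medskip

\noindent Keywords: Lucas congruences, Pseudo-polynomials, $G$-functions, Conformal radius, Factorial ratios.

\medskip

\noindent MSC 2020: 11B50, 11B65 (Primary); 11B37, 30B40, 30C85 (Secondary).

\end{document}
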